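\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\as}{\operatorname{as}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\om}{\otimes_{\max}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Automatic semi-invertibility and the classification of extensions by E-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the separable $C^*$-algebras $A$ all of whose extensions by separable stable $C^*$-algebras are semi-invertible, solving a problem of Manuilov and Thomsen. They are the algebras for which the kernel of $A\om\prod_n D_n\to\prod_n A\om D_n$ never contains a non-zero projection. We show that they are also exactly the algebras for which the Connes--Higson construction identifies the semi-group of all extensions, modulo the asymptotically split ones, with E-theory.
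\end{abstract}

\maketitle

\section{Introduction}

This paper is about the extent to which the extensions of a separable $C^*$-algebra $A$ can be classified by homological invariants. The theory of Brown, Douglas and Fillmore, \cite{BDF}, and of Kasparov, \cite{K2}, classifies the invertible extensions. It accounts for all extensions of $A$, by all stable ideals, precisely when $A$ has the lifting property for completely positive maps. Many natural algebras have non-invertible extensions, among them certain cones, \cite{Ki1}, and the reduced $C^*$-algebras of free groups, \cite{HT}.

Manuilov and Thomsen proposed to regard an extension as trivial when it is split by an asymptotic homomorphism, and to call it semi-invertible when it is a direct summand of such an extension. They proved in \cite{MT1} that all extensions of a suspension are semi-invertible, and that they are classified by the E-theory of Connes and Higson, \cite{CH}. In \cite{MT2} they showed that the semi-invertible extensions of any $A$ form a homotopy invariant group. They asked there whether this group is E-theory and whether it contains every extension. It does not always contain every extension: counterexamples were obtained from property (T) in \cite{MT4}. On the other hand, semi-invertibility is automatic for several group $C^*$-algebras and amalgamated free products, \cite{MT5}. It is also automatic, and the extensions are classified by E-theory, when $A$ is homotopy symmetric or shape dominated by a nuclear algebra, \cite{MT6}. These results led to the following problem, which is posed in the introduction of \cite{MT6} and described there as seemingly out of reach.

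\smallskip
{\bf Question:} For which $A$ is every extension semi-invertible?
\smallskip

Behind it lies the problem for which semi-invertibility was introduced.

\smallskip
{\bf Question:} For which $A$ does the Connes--Higson construction classify all extensions, up to asymptotically split ones, by E-theory?
\smallskip

We answer both questions, and the answer is the same. For a family of $C^*$-algebras $D_n$, consider the canonical map
\begin{equation}\label{can}
A\om\prod_n D_n\longrightarrow\prod_n\left(A\om D_n\right).
\end{equation}
Pisier proved in \cite{P} that $A$ has the lifting property if and only if these maps are injective. Our main result, Theorem \ref{main}, says that each of the two properties above holds if and only if, for every sequence $(D_n)$, \emph{the kernel of \eqref{can} contains no non-zero projection}. Nothing is assumed about $A$ except separability. It follows, for example, that both properties pass to hereditary subalgebras and to arbitrary extensions.

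The necessity of the condition is an adaptation of the argument in \cite{MT4}, where the projection is a Kazhdan projection. The work lies in the converse, where a projection must be produced without any spectral gap being given. We attach a convex set to the approximate representations of $A$ which can be deformed into much better ones, and show that it is invariant under a certain non-linear map. By duality this invariance becomes an operator inequality which forces a projection to exist, unless every good approximate representation can be improved. In that case the successive improvements are assembled into an asymptotic homomorphism.

Several tools come from elsewhere. The duality consists of versions, over a von Neumann algebra, of the bipolar theorem of Effros and Winkler, \cite{EW}, and the convex Positivstellensatz of Helton, Klep and McCullough, \cite{HKM}. The projection comes from a scaling element in the sense of Blackadar and Cuntz, \cite{BC}. Deformation along a quasi-central approximate unit goes back to Voiculescu, \cite{V}; see also the homotopy lifting theorems of Shulman, \cite{S}. The step by step improvement of local liftings is modelled on \cite{P}, and the comparison with E-theory follows a pattern used by Phillips, \cite{Ph}. A precedent for the form of the result is the work of Gabe, \cite{G}, where compact open subsets of the primitive ideal space are shown to be the only obstruction to unsuspending the E-theory of a nuclear algebra.

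\section{The semi-group of extensions and asymptotic dilations}

Throughout, $A$ is a separable $C^*$-algebra, $\tilde A$ is $A$ with a new unit adjoined, and $\chi:\tilde A\to\mathbb C$ is the character with kernel $A$. For a $C^*$-algebra $E$ we put $\as(E)=C_b([1,\infty),E)/C_0([1,\infty),E)$. An asymptotic homomorphism $A\to E$ is a lift of a $*$-homomorphism $A\to\as(E)$. By the Bartle--Graves theorem the lift can be taken continuous, and we always do so. We write $H_E$ for the standard Hilbert $E$-module and $\cL(\cdot)$ for adjointable operators.

Let $B$ be separable and stable, and let $q_B:M(B)\to Q(B)=M(B)/B$ be the quotient map. An extension is a $*$-homomorphism $\varphi:A\to Q(B)$. It is \emph{asymptotically split} if $\varphi=q_B\circ\pi_t$ for all $t$, for some asymptotic homomorphism $\pi:A\to M(B)$. It is \emph{semi-invertible} if $\varphi\oplus\psi$ is asymptotically split for some extension $\psi$. Write $\cong$ for equivalence by a unitary in $M(B)$. The semi-group $\Ext(A,B)$ consists of all extensions, where $\varphi$ and $\varphi'$ are identified if $\varphi\oplus\lambda\cong\varphi'\oplus\lambda'$ with $\lambda,\lambda'$ asymptotically split. Its group of invertible elements, $\Ext^{-1/2}(A,B)$, consists of the classes of the semi-invertible extensions. The Connes--Higson construction is a homomorphism
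$$
CH:\Ext(A,B)\to[[SA,B]],
$$
and the target is the E-theory group $\mathrm E(SA,B)$, by \cite{DL}.

A \emph{tuple} in a unital $C^*$-algebra is a sequence $T=(T_1,T_2,\dots)$ of self-adjoint contractions. Let $\cF$ be the universal unital $C^*$-algebra generated by a tuple $x$. We write $f(T)$ for the image of $f\in\cF$ under $x\mapsto T$. As a free product of copies of $C[-1,1]$, the algebra $\cF$ has the lifting property, \cite{Bo}. The following is therefore a special case of \cite{P}; part b) is due to Kirchberg, \cite{Ki2}.

\begin{thm}\label{LP}
{\rm a)} The map \eqref{can} is injective when $A$ is replaced by $\cF$.

{\rm b)} For every von Neumann algebra $\cN$, the representations of $\cF\om\cN$ which are normal on $\cN$ form a faithful family.
\end{thm}

Fix a countable dense unital $\mathbb Q[i]$-$*$-subalgebra of $\tilde A$, and let $\mathbf a=(a_1,a_2,\dots)$ list its self-adjoint contractions. Let $I$ be the kernel of the surjection $\cF\to\tilde A$, $f\mapsto f(\mathbf a)$. Let $r_1,r_2,\dots$ list the polynomials in $I$ with coefficients in $\mathbb Q[i]$. They are dense in $I$. Indeed, their closure is an ideal $I_0$. If $f$ has coefficients in $\mathbb Q[i]$ and $\beta>\|f(\mathbf a)\|^2$ is rational, then $f^*f-\beta x_j\in I_0$ for some $j$, so that $\|f+I_0\|^2\le\beta$.

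We say that $A$ satisfies \emph{condition} (P) when, for every sequence of $C^*$-algebras $D_n$, the kernel of \eqref{can} contains no non-zero projection. We say that $A$ \emph{has asymptotic dilations} when, for every separable unital $E$ and every surjective $*$-homomorphism $\kappa:E\to\tilde A$, there is an asymptotic homomorphism $\pi:A\to\cL(E\oplus H_E)$ whose upper left entry $\pi^{11}_t:A\to E$ satisfies
$$
\lim_{t\to\infty}\kappa\left(\pi^{11}_t(a)\right)=a,\qquad a\in A.
$$
By the stabilization theorem, \cite{K1}, it makes no difference if $H_E$ is replaced here by some countably generated Hilbert $E$-module.

\begin{lem}\label{nec1}
If all extensions of $A$ by separable stable $C^*$-algebras are semi-invertible, then $A$ has asymptotic dilations.
\end{lem}
\begin{proof}
Let $J=\ker\kappa$ and let $\varphi:\tilde A\to Q(J)$ be the Busby invariant, so that $E=\{(m,a)\in M(J)\oplus\tilde A: q_J(m)=\varphi(a)\}$. Apply the assumption to $\varphi|_A$, placed in a corner of $Q(J\otimes\mathbb K)$. We get an asymptotic homomorphism $\sigma:A\to\cL(J\oplus H_J)$ with compact off-diagonal entries and $q_J\circ\sigma^{11}_t=\varphi|_A$. Regard $H_J$ as a Hilbert $E$-module, and replace the entry $\sigma_t^{11}(a)$ by $(\sigma^{11}_t(a),a)\in E$. This defines $\pi_t(a)\in\cL(E\oplus H_J)$. Under the embedding of this algebra in $\cL(J\oplus H_J)\oplus\tilde A$ it becomes $(\sigma_t(a),a)$, so $\pi$ is an asymptotic homomorphism.
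\end{proof}

\begin{lem}\label{nec2}
If $A$ has asymptotic dilations, then $A$ satisfies {\rm (P)}.
\end{lem}
\begin{proof}
Take an asymptotic dilation $\pi:A\to\cL=\cL(\cF\oplus H_{\cF})$ for the quotient map $\kappa:\cF\to\tilde A$. Put $D=\prod_nD_n$ and let $p$ be a projection in the kernel of \eqref{can}. Since $\om$ is exact, $\pi$ induces a $*$-homomorphism $A\om D\to\as(\cL\om D)$. The image of $p$ is represented by a continuous path $p(t)$ which consists of projections for $t\ge t_0$. For each $n$, the image of $p(t)$ in $\cL\om D_n$ tends to $0$. By continuity it is $0$ for all $t\ge t_0$.

The corner map $\cL\to\cF$ is completely positive, so it acts on maximal tensor products. For $t\geq t_0$ the corner $p^{11}(t)\in\cF\om D$ vanishes in every $\cF\om D_n$. Hence it is $0$, by Theorem \ref{LP} a). But $(\kappa\otimes\id)(p^{11}(t))\to p$, so $p=0$.
\end{proof}

The next three sections prove the converse of Lemma \ref{nec2}. In them we fix a separable unital $C^*$-algebra $E$.

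\section{Convex sets and projections}\label{convex}

Fix $N\in\mathbb N$ and $0<\varrho<K$. A \emph{convex system} $\cC$ is a sequence of sets $\cC_k\subseteq M_k(E)_{sa}^N$, $k\geq1$, such that
\begin{enumerate}
\item[c1)] $\cC$ is closed under direct sums and under $\psi\mapsto v^*\psi v$, where $v$ is a rectangular matrix over $E$ with $v^*v=1$,
\item[c2)] $\|\psi_j\|\le K$ for all $\psi\in\cC_k$ and all $j$,
\item[c3)] $\cC_1$ contains the scalar cube $[-\varrho,\varrho]^N$.
\end{enumerate}
Let $\cU$ be the universal unital $C^*$-algebra generated by self-adjoint elements $X_1,\dots,X_N$ of norm at most $K$. Let $\cP_d$ be the space of polynomials in $X$ of degree at most $d$. We say that $\Psi\in\cU_{sa}^N$ \emph{preserves} $\cC$ if $\Psi(\psi)\in\cC_k$ whenever $\psi\in\cC_k$.

Let $H_u$ be the universal representation space of $E$. Let $\cM=E^{**}\bar\otimes B(l^2)$ act on $H=H_u\otimes l^2\otimes l^2$, trivially on the last factor, and put $\cN=\cM'$. Both $\cM$ and $\cN$ contain a unital copy of $B(l^2)$. So every normal positive functional on $\cM$ is a vector functional, and every countably generated normal representation of $\cN$ is equivalent to its action on $eH$ for a projection $e\in\cM$.

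We regard $M_k(E)$ as a corner of $E\otimes\mathbb K\subseteq\cM$. Then $\bigcup_k\cC_k$ is bounded and convex, so its weak and strong closures in $\cM^N$ agree. Denote this closure by $\overline{\cC}$. By Kaplansky's density theorem, $b_1^*\psi b_1+b_2^*\psi'b_2\in\overline\cC$ whenever $\psi,\psi'\in\overline\cC$, $b_i\in\cM$ and $b_1^*b_1+b_2^*b_2\le1$. By the Hahn--Banach theorem, $\overline\cC\cap M_k(E)^N$ is the norm closure of $\cC_k$.

If $\Psi$ preserves $\cC$, then $\Psi(\overline\cC)\subseteq\overline\cC$. Indeed, for $\psi\in\cC_k$ the value of $\Psi$ computed in $\cM$ is the strong limit of the elements $\Psi(\psi\oplus0_n)\in\cC_{k+n}$. Moreover $\Psi$ is strongly continuous, being a uniform limit of polynomials.

For $y\in\cN^N$ write $\langle\psi,y\rangle=\sum_j\psi_jy_j$. The same notation is used for $\sum_j\psi_j\otimes y_j$. Put
$$
\cC^\circ=\left\{y\in\cN^N_{sa}:\ \langle\psi,y\rangle\le1\text{ for all }\psi\in\overline\cC\right\}.
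$$
By c3), $\|y_j\|\le1/\varrho$ for $y\in\cC^\circ$.

\begin{lem}\label{bipolar}
If $\phi\in\cM^N_{sa}$ and $\langle\phi,y\rangle\le1$ for all $y\in\cC^\circ$, then $\phi\in\overline\cC$.
\end{lem}
\begin{proof}
Assume that $\phi\notin\overline\cC$. The set of pairs $(b^*b,b^*\psi b)$, with $b\in\cM$ and $\psi\in\overline\cC$, is a convex cone, because $\cM$ contains two isometries with orthogonal ranges. By polar decomposition one may take $b\ge0$. Suppose that $(b_\iota^2,b_\iota\psi_\iota b_\iota)\to(1,\phi)$ strongly, with $b_\iota\ge0$. Since $\|(b_\iota-1)\xi\|\le\|(b_\iota^2-1)\xi\|$ and the $\psi_\iota$ are bounded, we get $\psi_\iota\to\phi$ weakly, which is impossible. So $(1,\phi)$ lies outside the $\sigma$-weak closure of the cone. Hence there are normal hermitian functionals $f_0,\dots,f_N$ with
$$
\sum_{j\ge1}f_j(b^*\psi_jb)\le f_0(b^*b)\quad(b\in\cM,\ \psi\in\overline\cC),\qquad\sum_{j\ge1}f_j(\phi_j)>f_0(1).
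$$
By c3), $\pm\varrho f_j\le f_0$. Write $f_0=(\,\cdot\,\xi\mid\xi)$. There are self-adjoint $y_j\in\cN$, supported on $\overline{\cM\xi}$, with $f_j=(\,\cdot\,y_j\xi\mid\xi)$. The first inequality says that $y\in\cC^\circ$, and the second shows that $\langle\phi,y\rangle\not\le1$.
\end{proof}

For a polynomial $f$ with coefficients in $\cN$, let $|f|$ be the largest norm of a coefficient. The variables commute with the coefficients.

\begin{lem}\label{pos}
Let $f\in\cP_{2d}\otimes\cN$ be self-adjoint, with $f(\psi)\ge0$ for all $\psi\in\overline\cC$. Then
\begin{equation}\label{cert}
f=g^*\left(1-\langle X,y\rangle\right)g
\end{equation}
for some $y\in\cC^\circ$ and some $g\in\cP_d\otimes\cN$ with $|g|^2\le C|f|$. The constant $C$ depends only on $N$, $d$ and $\varrho$.
\end{lem}
\begin{proof}
Let $\mathcal Q\subseteq\cP_{2d+1}\otimes\cN$ be the set of all right-hand sides in \eqref{cert}, with no restriction on $|g|$. It is a convex cone: to add two elements, take isometries $s_1,s_2\in\cN$ with orthogonal ranges and use $s_1g_1+s_2g_2$ and $s_1y^1s_1^*+s_2y^2s_2^*$.

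The bound on $g$ is automatic. Make the monomials an orthonormal basis of $\cP_d$, and let $l_j$ be left multiplication by $X_j$, truncated at degree $d$. Put $\tau_j=\varrho(l_j+l_j^*)/4N$. Then $\|\langle\tau,y\rangle\|\le\frac12$, so \eqref{cert} gives $g(\tau)^*g(\tau)\le2f(\tau)$. Evaluation at $\tau$ is injective on $\cP_d$, as one sees from the terms of top degree in $g(\tau)1$. This gives the bound, for every $f\in\mathcal Q$.

We show next that $\mathcal Q$ is $\sigma$-weakly closed. By the Krein--\v Smulian theorem it is enough to consider bounded nets. Write $g=\sum_ww\,g_w$, where $w$ runs over the $n=\dim\cP_d$ monomials. Then \eqref{cert} reads
\begin{equation}\label{gram}
f=\sum_{w,w'}w^*\Big(G^0_{ww'}-\sum_jX_jG^j_{ww'}\Big)w',
\end{equation}
where $G^0=(g_w^*g_{w'})$ and $G^j=(g_w^*y_jg_{w'})$ lie in $M_n(\cN)$ and satisfy $\sum_j\psi_jG^j\le G^0$ for $\psi\in\overline\cC$. These matrices are bounded along a bounded net in $\mathcal Q$. So the limit of the net has the form \eqref{gram}, with self-adjoint matrices satisfying the same inequalities. In particular $\pm\varrho G^j\le G^0$. Hence $G^j=(G^0)^{1/2}y_j'(G^0)^{1/2}$ for self-adjoint $y'_j\in M_n(\cN)$ living on the support of $G^0$, and $\sum_j\psi_jy'_j\le1$. Let $s$ be a row of $n$ isometries in $\cN$ with orthogonal ranges. Then $y_j=sy'_js^*$ and $(g_w)_w=s(G^0)^{1/2}$ exhibit the limit as an element of $\mathcal Q$.

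Suppose now that the given $f$ is not in $\mathcal Q$. There is a normal hermitian functional $\ell$ on $\cP_{2d+1}\otimes\cN$ with $\ell\ge0$ on $\mathcal Q$ and $\ell(f)<0$. Let $H_\ell$ be the Hilbert space obtained from $\cP_d\otimes\cN$ with the form $([g]\mid[g'])=\ell(g'^*g)$. Left multiplication makes it a finitely generated normal representation of $\cN$. By c2) we have $|\ell(g^*X_jg)|\le K\ell(g^*g)$. So the formula
$$
(\psi_j[g]\mid[g'])=\ell(g'^*X_jg)
$$
defines bounded self-adjoint operators $\psi_j$ commuting with $\cN$. They satisfy $\langle\psi,y\rangle\le1$ for all $y\in\cC^\circ$. Identify $H_\ell$ with $eH$, where $e\in\cM$. Then $\psi\in\overline\cC$ by Lemma \ref{bipolar}. But $\psi_j[g]=[X_jg]$ when $g$ has degree less than $d$, and therefore $(f(\psi)[1]\mid[1])=\ell(f)<0$. This contradicts the assumption on $f$.
\end{proof}

The point of the next lemma is that the same $y$ occurs on both sides of \eqref{fix}, and that the bounds do not depend on $\cC$.

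\begin{lem}\label{fixed}
Let $\Psi\in\cU^N_{sa}$ and $\theta>0$. Let $\Psi^0_j$ be self-adjoint polynomials with $\|\Psi_j-\Psi^0_j\|\le\theta\varrho/N$. There are numbers $d$ and $C'$ with the following property. If $\Psi$ preserves the convex system $\cC$ and $\phi\in\cM^N_{sa}\setminus\overline\cC$, then there are $y\in\cC^\circ$ and $g\in\cP_d\otimes\cN$ such that $|g|\le C'$, $\langle\phi,y\rangle\not\le1$ and
\begin{equation}\label{fix}
1+\theta-\langle\Psi^0,y\rangle=g^*\left(1-\langle X,y\rangle\right)g.
\end{equation}
\end{lem}
\begin{proof}
Choose $d$ with $\Psi^0_j\in\cP_{2d}$. Lemma \ref{bipolar} gives $y^0\in\cC^\circ$ with $\langle\phi,y^0\rangle\not\le1$. For any $y^n\in\cC^\circ$, the polynomial $1+\theta-\langle\Psi^0,y^n\rangle$ is positive on $\overline\cC$, since $\Psi(\overline\cC)\subseteq\overline\cC$. By Lemma \ref{pos} it equals $g_n^*(1-\langle X,y^{n+1}\rangle)g_n$, with $y^{n+1}\in\cC^\circ$ and $|g_n|\le C'$. Here $C'$ depends neither on $n$ nor on $\cC$. Define $y^n$ and $g_n$ recursively in this way. Take isometries $s_n\in\cN$ with $\sum_{n\geq0}s_ns_n^*=1$, and put
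$$
y=\sum_{n\ge0}s_ny^ns_n^*,\qquad g=\sum_{n\ge0}s_{n+1}g_ns_n^*.
$$
These have the stated properties.
\end{proof}

\begin{lem}\label{scaling}
Let $\zeta=\zeta^*$ and $g$ be elements of a unital $C^*$-algebra. Assume that $\zeta-\alpha\le g^*(\zeta-\beta)g$, where $\alpha<\beta\le\max\operatorname{sp}(\zeta)$. Then the ideal generated by $(\zeta-\alpha)_+$ contains a non-zero projection.
\end{lem}
\begin{proof}
Let $f:\mathbb R\to[0,2]$ be continuous, zero near $(-\infty,\alpha]$ and equal to $2$ on $[\beta,\infty)$. Conjugating the inequality by a function of $\zeta$ gives $f(\zeta)\le g_1^*(\zeta-\beta)_+g_1$ for some $g_1$. Recall that $0\le b\le b'$ implies $(b-1)_+=r^*b'r$ for some $r$, \cite[Section 2]{R}. Hence $(f(\zeta)-1)_+=w^*w$, where $w=(\zeta-\beta)_+^{1/2}g_2$ for some $g_2$. Then $w$ is a non-zero element of the ideal, and $k=(1-w^*w)^{1/2}$ satisfies $kw=0$. So $v=w+k$ is an isometry, and $1-vv^*$ is a projection in the ideal. If it is zero, then $k^2=kvv^*k=k^4$, and $w^*w$ is a non-zero projection.
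\end{proof}

\section{Improving approximate representations}\label{improve}

\subsection{Marked tuples and modifications}
A \emph{marked tuple} of size $k$ is a pair $(T,V)$, where $T$ is a tuple in some $M_{k'}(E)$ and $V$ is a $k'\times k$ matrix over $E$ with $V^*V=1$. It has \emph{level} $l$ if $\|r_j(T)V\|\le1/l$ for all $j\le l$. Thus the relations of $A$ are only required to hold, approximately, on the range of $V$. For fixed $f\in I$ we have $\|f(T)V\|\to0$ uniformly as the level tends to infinity. The direct sum of two marked tuples of level $l$ has level $l$.

Marked tuples of high level are easy to find. Given $l$, choose $u\in I$ with $0\le u\le1$ and $\|r_j(1-u)^{1/2}\|\le1/l$ for $j\le l$. Define a unital completely positive map $\Phi_l:\cF\to\cF$ by
$$
\Phi_l(f)=(1-u)^{1/2}f(1-u)^{1/2}+\chi(f(\mathbf a))u.
$$
Then $\Phi_l(f)-f\in I$. For \emph{any} tuple $S$ in $M_k(E)$, the pair
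\begin{equation}\label{standard}
T=S\oplus\chi(\mathbf a)1_k,\qquad V=\begin{pmatrix}(1-u(S))^{1/2}\\ u(S)^{1/2}\end{pmatrix}
\end{equation}
has level $l$, and $V^*f(T)V=\Phi_l(f)(S)$.

A \emph{modification} of size $k$ is a pair $\Sigma=(c,z)$, where $c\in M_k(E)$ is a contraction and $z=(z_1,z_2,\dots)$ is a sequence in $M_k(E)_{sa}$ with $\pm z_i\le1-c^*c$. Performing $\Sigma$ along $V$ changes $T$ into the tuple
$$
T[\Sigma]_i=\tilde c^{\,*}T_i\tilde c+Vz_iV^*,\qquad\tilde c=1+V(c-1)V^*.
$$
The modification $(1,0)$ is called trivial. Performing $(c,z)$ and then $(c',z')$ is the same as performing $(cc',c'^*zc'+z')$. If $v^*v=1$, then performing $(c,z)$ along $Vv$ is the same as performing $(1+v(c-1)v^*,vzv^*)$ along $V$. A path of modifications is continuous when $c$ and each $z_i$ are norm continuous.

Let $R\in I$ be a positive polynomial. An \emph{$R$-path} for $(T,V)$ is a continuous path of modifications $\Sigma_s$, $s\in[0,1]$, such that $\Sigma_0$ is trivial and
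$$
R(T[\Sigma_s])\le3+R(T),\qquad s\in[0,1].
$$
The aim of this section is the following lemma. It is essential that $l$ does not depend on $l'$.

\begin{lem}\label{step}
Assume {\rm (P)}. Let $R\in I$ be a positive polynomial, $n\in\mathbb N$ and $\epsilon>0$. There is an $l$ with the following property. For every marked tuple $(T,V)$ of level $l$ and every $l'$, there are a marked tuple $(T',V')$ of level $l'$, an $R$-path $\Sigma_s$ for it, and a matrix $v$ with $v^*v=1$, such that
$$
\left\|v^*V'^*\,T'[\Sigma_1]_i\,V'v-V^*T_iV\right\|\le\epsilon,\qquad i\le n.
$$
\end{lem}

\subsection{The convex systems}
We may assume that $R$ involves only $x_1,\dots,x_n$. We first replace the inequality in the definition of an $R$-path by the invertibility of a matrix of degree one, using the familiar linearization trick. The monomial $x_{i_1}\cdots x_{i_d}$ is an entry of the inverse of the unipotent matrix $1-\sum_jx_{i_j}e_{j,j+1}$. Taking direct sums we get $\frac12R=\xi^*U^{-1}\xi'$, where $\xi,\xi'$ are scalar columns and $U$ is unipotent with entries of degree at most one. Put
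$$
\Lambda_0=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad e=\begin{pmatrix}\xi'\\ \xi\end{pmatrix},\qquad\Lambda=\begin{pmatrix}1&e^*\\e&\Lambda_0\end{pmatrix}\in M_m(\cF).
$$
Then $\Lambda$ is self-adjoint and affine in $x$, and $e^*\Lambda_0^{-1}e=R$. Let $e_0\in M_m$ be the upper left matrix unit. The Schur complement of the block $\Lambda_0(T)$ in $\Lambda(T)+be_0$ is $1+b-R(T)$. In particular
$$
G=(\Lambda+Re_0)^{-1}\in M_m(\cF)
$$
exists, and $G(\mathbf a)=\Lambda(\mathbf a)^{-1}$.

Since $\|\Lambda_0(T)^{-1}\|\le\|\Lambda_0^{-1}\|$, we can fix $\gamma\in(0,1)$ such that, for all tuples $T$ and all $b=b^*$, the following holds. If $L=L^*$ and $\|L-\Lambda(T)-be_0\|\le\gamma$, then the lower right block of $L$ is invertible, and its Schur complement is within $1$ of $1+b-R(T)$.

For a marked tuple $(T,V)$ put $b=(1-VV^*)R(T)(1-VV^*)$. Then $\|b-R(T)\|\le2\|R(T)V\|$. Fix $l_0$ so that this is at most $\gamma$ at level $l_0$. An \emph{admissible path} for a marked tuple of level $l_0$ consists of a continuous path of modifications $\Sigma_s$ and a continuous path of invertible self-adjoint matrices $L_s$, $s\in[0,1]$, such that
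\begin{equation}\label{adm}
\Sigma_0=(1,0),\qquad L_0=G(T)^{-1},\qquad\left\|L_s-\Lambda(T[\Sigma_s])-be_0\right\|\le\gamma.
\end{equation}
The constant path is admissible. For any admissible path, the Schur complement in $L_s$ is self-adjoint, invertible and equal to $1$ at $s=0$. So it is positive for all $s$, and
$$
R(T[\Sigma_s])\le2+b\le3+R(T).
$$
Thus $\Sigma_s$ is an $R$-path.

Put $N=n+m^2$. By a choice of real basis in $(M_m)_{sa}$, we identify a self-adjoint $m\times m$ matrix over a $C^*$-algebra with $m^2$ self-adjoint elements. For $l\ge l_0$ let $\mathcal D(l)$ consist of all
\begin{equation}\label{data}
\left(W^*T[\Sigma_1]_1W,\ \dots,\ W^*T[\Sigma_1]_nW,\ W^*L_1^{-1}W\right),
\end{equation}
where $(\Sigma_s,L_s)$ is admissible for a marked tuple $(T,V)$ of level $l$, and $W=Vv$ with $v^*v=1$. Here $W$ acts diagonally on $m\times m$ matrices. Clearly $\mathcal D(l)$ satisfies c1). Put $\omega=(x_1,\dots,x_n,G)\in\cF_{sa}^N$. The constant path shows that
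\begin{equation}\label{base}
V^*\omega(T)V\in\mathcal D(l)\quad\text{when $(T,V)$ has level $l$.}
\end{equation}

The marked tuple $(\chi(\mathbf a),1)$ has every level. Let $\xi$ be a scalar tuple and $L\in(M_m)_{sa}$. Suppose that $\xi_i$ is close to $\chi(a_i)$ for $i\le n$ and that $L$ is close to $\Lambda(\chi(\mathbf a))$. Then $\Sigma_s=(\sqrt{1-s},s\xi)$ and $L_s=(1-s)\Lambda(\chi(\mathbf a))+sL$ form an admissible path. The resulting points $(\xi_1,\dots,\xi_n,L^{-1})$ fill a set with non-empty interior in $\mathbb R^N$. So there is a cube $o+[-\varrho,\varrho]^N$ contained in every $\mathcal D(l)$. Fix $K>\varrho+1+\max_j\|\omega_j-o_j\|$ and set
$$
\cC(l)=\left\{\psi-o:\ \psi\in\mathcal D(l),\ \|\psi_j-o_j\|\le K\text{ for all }j\right\}.
$$
These are convex systems, with $N,\varrho,K$ independent of $l$. Put $\alpha=\omega(\mathbf a)-o\in\tilde A^N$.

\begin{lem}\label{key}
There is a $\lambda_0\in(0,1)$ with the following property. For all $\lambda\in(\lambda_0,1)$ and $\eta\in(0,1)$ there is a $\Psi\in\cU^N_{sa}$ which preserves every $\cC(l)$, $l\ge l_0$, and satisfies $\|\Psi_j(\lambda\alpha)-\alpha_j\|\le\eta$ for all $j$.
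\end{lem}
\begin{proof}
Write $X+o=(Y_1,\dots,Y_n,\Gamma)$, where $\Gamma\in M_m(\cU)$. Let $\beta:\cU\to\tilde A$ be evaluation at $\lambda\alpha$, and let $J=\ker\beta$. The range of $\beta$ contains $a_1,\dots,a_n$. So there is a tuple $S$ in $\cU$ with $\beta(S_i)=a_i$ for $i\le n$. Put $\Delta=\Lambda(S)\Gamma-1$. As $\lambda\to1$ we have $\beta(\Gamma)\to\Lambda(\mathbf a)^{-1}$. Choose $\lambda_0$ so that $\|\beta(\Delta)\|\le\frac13$ for $\lambda\in(\lambda_0,1)$.

Let $\mu>0$, let $u$ belong to a quasi-central approximate unit of $J$, and put
$$
h=\mu(1-u),\quad c_s=(1+s^2h^2)^{-1/2},\quad z_{s,i}=s^2c_shS_ihc_s,\quad F_s=1+s^2h\Lambda(S)h\Gamma
$$
for $s\in[0,1]$. Note that $\pm z_{s,i}\le s^2h^2c_s^2=1-c_s^2$. For fixed $\mu$, quasi-centrality gives
$$
c_s^2F_s-\left(1+(1-c_s^2)\Delta\right)\to0
$$
along the approximate unit, uniformly in $s$. Write $\Delta=\Delta'+\Delta''$ with $\|\Delta'\|\le\frac13$ and $\Delta''\in M_m(J)$. Since $h\Delta''\to0$, we can choose $u$ so that $F_s$ is invertible for all $s$. Define self-adjoint elements
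$$
Y_i'=c_1Y_ic_1+z_{1,i},\qquad\Gamma'=c_1^{-1}\Gamma F_1^{-1}c_1^{-1},\qquad\Psi'=(Y',\Gamma')-o.
$$
Their images under $\beta$ do not depend on $u$:
$$
\beta(Y'_i)=\frac{\beta(Y_i)+\mu^2a_i}{1+\mu^2},\qquad
\beta(\Gamma')=(1+\mu^2)\beta(\Gamma)\left(1+\mu^2\Lambda(\mathbf a)\beta(\Gamma)\right)^{-1}.
$$
As $\mu\to\infty$ these tend to $a_i$ and $\Lambda(\mathbf a)^{-1}$, since $\Lambda(\mathbf a)\beta(\Gamma)$ is invertible. We choose $\mu$ so that $\|\beta(\Psi'_j)-\alpha_j\|\le\eta$, and then $u$ as above.

We claim that $\Psi'(\psi)+o\in\mathcal D(l)$ for $\psi\in\cC(l)$. Let $\psi+o$ be given by \eqref{data}. Evaluate all the above elements of $\cU$ at $\psi$, keeping their names, so that $\Gamma=W^*L_1^{-1}W$. Prolong the admissible path by performing $(c_s,z_s)$ on $T[\Sigma_1]$ along $W$. Call the resulting tuples $T^{(s)}$, and put
$$
L'_s=\tilde c_s\left(L_1+s^2Wh\Lambda(S)hW^*\right)\tilde c_s,\qquad\tilde c_s=1+W(c_s-1)W^*.
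$$
Since $\Lambda$ is affine, $\tilde c_s^2+W(1-c_s^2)W^*=1$ and $bW=0$, we have
$$
L'_s-\Lambda(T^{(s)})-be_0=\tilde c_s\left(L_1-\Lambda(T[\Sigma_1])-be_0\right)\tilde c_s.
$$
So the estimate in \eqref{adm} persists, with the same $\gamma$. For any $k$, the matrix $L_1+WkW^*$ is invertible when $1+k\Gamma$ is, and then
$$
W^*(L_1+WkW^*)^{-1}W=\Gamma(1+k\Gamma)^{-1}.
$$
With $k=s^2h\Lambda(S)h$ this shows that $L'_s$ is invertible and that $W^*L_1'^{-1}W=\Gamma'$. Also $W^*T^{(1)}_iW=Y'_i$. This proves the claim.

Finally, $\|\beta(\Psi'_j)\|<K$. So there is a positive contraction $u'\in J$ for which all coordinates of $\Psi=(1-u')\Psi'(1-u')$ have norm at most $K$. Since $\Psi(\psi)$ is a compression of $\Psi'(\psi)\oplus0$, this $\Psi$ preserves $\cC(l)$. Moreover $\beta(\Psi)=\beta(\Psi')$.
\end{proof}

\subsection{Proof of Lemma \ref{step}}
Choose $\lambda\in(\lambda_0,1)$ with $(1-\lambda)K<\epsilon$. Choose $\theta>0$ with $1+3\theta<1/\lambda$ and $\eta=\theta\varrho/N<1$. Take $\Psi$ from Lemma \ref{key}, and $\Psi^0$ as in Lemma \ref{fixed}.

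Assume that the conclusion fails for every $l$, say for the marked tuple $(T^l,V_l)$ of level $l$ and the number $l'\ge l_0$. Put $\phi^l=V_l^*\omega(T^l)V_l-o$. If $\lambda\phi^l$ were in $\overline{\cC(l')}$, it would be a norm limit of elements of $\cC(l')$. The first $n$ coordinates would then give the conclusion, because $(1-\lambda)\|\phi^l_j\|<\epsilon$. So $\lambda\phi^l\notin\overline{\cC(l')}$. Lemma \ref{fixed} gives $y^l\in\cC(l')^\circ$ and $g_l$ which satisfy \eqref{fix} and
\begin{equation}\label{violate}
\langle\phi^l,y^l\rangle\not\le1/\lambda.
\end{equation}
The degrees and the coefficients are bounded independently of $l$. Hence, with $D=\prod_l\cN$, we get $y=(y^l)\in D^N$ and $g=(g_l)\in\cP_d\otimes D$ satisfying \eqref{fix}. Put
$$
\zeta=\langle\alpha,y\rangle\in\tilde A\om D.
$$
We have $\|\langle\Psi^0(\lambda\alpha),y\rangle-\zeta\|\le2\theta$. So the substitution $X=\lambda\alpha$ in \eqref{fix} gives
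\begin{equation}\label{gap}
\zeta-(1+3\theta)\le\lambda\,g(\lambda\alpha)^*\left(\zeta-1/\lambda\right)g(\lambda\alpha).
\end{equation}

We show first that $\max\operatorname{sp}(\zeta)\ge1/\lambda$. By \eqref{violate} there are unit vectors $\xi_l\in V_l^*V_lH$ with $(\langle\phi^l,y^l\rangle\xi_l\mid\xi_l)>1/\lambda$. Consider the states
$$
f\otimes d\mapsto\left(V_l^*f(T^l)V_l\,d_l\,\xi_l\mid\xi_l\right)
$$
on $\cF\om D$. A cluster point of these vanishes on $I\om D$, because the levels tend to infinity. It is therefore a state on $\tilde A\om D$, and its value at $\zeta$ is at least $1/\lambda$.

We show next that each component $\zeta_l=\langle\alpha,y^l\rangle\in\tilde A\om\cN$ satisfies $\zeta_l\le1$. Put $\omega'=\Phi_{l'}(\omega)-o\in\cF^N$. By \eqref{standard} and \eqref{base}, $\omega'(S)\in\cC(l')$ for every tuple $S$ in any $M_k(E)$. By Kaplansky's density theorem and strong continuity, as in Section \ref{convex}, $\omega'(S)\in\overline{\cC(l')}$ for every tuple $S$ in $\cM$. Hence $\langle\omega'(S),y^l\rangle\le1$. A cyclic representation of $\cF\om\cN$ which is normal on $\cN$ is countably generated over $\cN$. So it is contained in the representation on $H$ given by some tuple $S$ in $\cM$. By Theorem \ref{LP} b), $\langle\omega',y^l\rangle\le1$ in $\cF\om\cN$. Since $\omega'(\mathbf a)=\alpha$, it follows that $\zeta_l\le1$.

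By \eqref{gap} and Lemma \ref{scaling} there is a non-zero projection $p$ in the ideal generated by $(\zeta-1)_+$. All its components in $\tilde A\om\cN$ vanish. In particular $(\chi\otimes\id)(p)=0$ in $D$, so $p\in A\om D$. This contradicts (P). \qed

\section{The construction of asymptotic dilations}

We now apply Lemma \ref{step} infinitely many times. The \emph{moments} of a marked tuple $(T,V)$ are the matrices $V^*w(T)V$, where $w$ is a monomial. The next lemma allows a path of modifications to be transferred from one marked tuple to another, with an error which is independent of the path.

\begin{lem}\label{moments}
Let $f$ be a polynomial in the coordinates of $r$ tuples. For a marked tuple $(T,V)$ and modifications $\Sigma_1,\dots,\Sigma_r$ of the same size, put $F=f(T[\Sigma_1],\dots,T[\Sigma_r])$. Then
\begin{equation}\label{expand}
F=f(T,\dots,T)+\sum_{w,w'}w(T)V\,B_{ww'}\,V^*w'(T)^*,
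\end{equation}
where the finite set of monomials and a bound for the $\|B_{ww'}\|$ depend only on $f$.

Moreover, for $\epsilon>0$ there are $\epsilon'>0$ and a finite set of monomials with the following property. Replace $(T,V)$ by a marked tuple of the same size whose moments at these monomials differ from those of $(T,V)$ by at most $\epsilon'$, and keep the $\Sigma_j$. Then $V^*FV$ changes by at most $\epsilon$. If $f=f^*$ and $f(x,\dots,x)=0$, then $\|F_+\|$ also changes by at most $\epsilon$. These choices depend only on $f$ and $\epsilon$.
\end{lem}
\begin{proof}
With $c_0=c-1$ we have
$$
T[\Sigma]_i=T_i+Vc_0^*V^*T_i+T_iVc_0V^*+V\left(c_0^*V^*T_iVc_0+z_i\right)V^*.
$$
Multiplying out gives \eqref{expand}. Each $B_{ww'}$ is a fixed polynomial in finitely many moments and in the contractions $c,c^*,z_i$ belonging to the $\Sigma_j$. This proves the assertion about $V^*FV$.

In the last case $F=\Omega B\Omega^*$, where $\Omega$ is the row $(w(T)V)_w$, and we may replace $B$ by its real part. The non-zero spectrum of $F$ is that of $(\Omega^*\Omega)^{1/2}B(\Omega^*\Omega)^{1/2}$. The entries of $\Omega^*\Omega$ are moments, and the square root is uniformly continuous.
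\end{proof}

\begin{lem}\label{step2}
Assume {\rm (P)}. Let $R'\in I$ be a positive polynomial, $\mathcal W$ a finite set of monomials and $\epsilon>0$. There are a positive polynomial $R\in I$ with $R\ge R'$, and an $l$, such that the conclusion of Lemma \ref{step} holds with
$$
\left\|v^*V'^*\,w(T'[\Sigma_1])\,V'v-V^*w(T)V\right\|\le\epsilon,\qquad w\in\mathcal W.
$$
\end{lem}
\begin{proof}
The real and imaginary parts of $w(\mathbf a)$ occur among the $a_j$. So $\rho_w=w-x_j-ix_{j'}\in I$ for some $j,j'$. Take $n$ larger than all these indices, and put $R=R'+(8/\epsilon)^2\sum_w\rho_w^*\rho_w$. Apply Lemma \ref{step} to $R$, $n$ and $\epsilon/4$. We may increase $l$ and $l'$ so that $V^*R(T)V\le1$ and $V'^*R(T')V'\le1$. Then $V'^*R(T'[\Sigma_1])V'\le4$. Hence $\|\rho_w(T)V\|$ and $\|\rho_w(T'[\Sigma_1])V'\|$ are at most $\epsilon/4$, and the estimate follows.
\end{proof}

\begin{thm}\label{dilation}
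If $A$ satisfies {\rm (P)}, then $A$ has asymptotic dilations.
\end{thm}
\begin{proof}
Let $\kappa:E\to\tilde A$ be a surjection. We choose recursively positive polynomials $R_m\in I$ and levels $l_m$, $m\geq1$, starting with $R_0=0$. Suppose that $R_j$ is known for $j<m$. Call two marked tuples of the same size \emph{$m$-close} if, for all modifications $\Sigma_1,\dots,\Sigma_m$, the values which they give to each of the following quantities differ by at most $2^{-m}$:
\begin{enumerate}
\item[a)] $V^*w(T[\Sigma_1],\dots,T[\Sigma_m])V$, where $w$ is a monomial of degree at most $m$ in the first $m$ coordinates of the $m$ tuples,
\item[b)] $\left\|\left(R_j(T[\Sigma_1])-R_j(T[\Sigma_2])\right)_+\right\|$, where $1\le j<m$.
\end{enumerate}
By Lemmas \ref{moments} and \ref{step2} we can choose
\begin{equation}\label{growth}
R_m\ge2R_{m-1}+r_m^*r_m
\end{equation}
and $l_m$ such that the following holds. Every marked tuple of level $l_m$ is $m$-close to one of the form $(T'[\Sigma_1],V'v)$, where $(T',V')$ has any prescribed level and $\Sigma_s$ is an $R_m$-path for it. By increasing $l_m$ we also arrange that at level $l_m$
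\begin{equation}\label{bounded}
\left\|V^*(w^*R_mw')(T)V\right\|\le1
\end{equation}
for all monomials $w,w'$ of degree at most $m$ in $x_1,\dots,x_m$.

Fix $n\ge1$. We construct a countably generated Hilbert $E$-module $\cH$, an adjointable isometry $U:E\to\cH$ and a norm continuous path of tuples $T(t)$, $t\ge n$, in $\cL(\cH)$, such that
\begin{equation}\label{ray}
R_j(T(t))\le8\quad(j\le t),\qquad\left\|\kappa(U^*T_i(n)U)-a_i\right\|\le2^{1-n}\quad(i\le n).
\end{equation}
Lift $\mathbf a$ to a tuple in $E$ and apply \eqref{standard}. This gives a marked tuple $(T^n,V_n)$ of size $1$ and level $l_n$ with $\kappa(V_n^*T^n_iV_n)=a_i$. For $m\ge n$ choose recursively $(T^{m+1},V_{m+1})$ of level $l_{m+1}$, an $R_m$-path $\Sigma^m_s$ for it, and $v_m$, such that
\begin{equation}\label{close}
\left(T^{m+1}[\Sigma^m_1],\,V_{m+1}v_m\right)\ \text{ is $m$-close to }\ (T^m,V_m).
\end{equation}

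We define continuous paths of modifications $\Pi^m(t)$, $t\ge n$, for $(T^m,V_m)$, with $\Pi^m(t)$ trivial for $t\ge m$. This determines $\Pi^n$. For $t\in[m,m+1]$ let $\Pi^{m+1}(t)=\Sigma^m_{m+1-t}$. For $t\le m$ let $\Pi^{m+1}(t)$ be $\Sigma^m_1$, followed by $\Pi^m(t)$ performed along $V_{m+1}v_m$. Put
$$
T^m(t)=T^m[\Pi^m(t)],\qquad U_m=V_mv_{m-1}\cdots v_n.
$$
For $t\le m$, the tuples $T^{m+1}(t)$ and $T^m(t)$ arise from the two marked tuples in \eqref{close} by the same modification.

Let $\mathcal G$ be the universal unital $C^*$-algebra generated by tuples $x(t)$, $t\ge n$. Let $\sigma_m$ be the $*$-homomorphism on $\mathcal G$ given by $x(t)\mapsto T^m(t)$. By a), the unital completely positive maps $U_m^*\sigma_m(\cdot)U_m:\mathcal G\to E$ converge in norm on each monomial, hence on all of $\mathcal G$. Let $(\sigma,\cH,U)$ be the minimal Stinespring dilation of the limit, \cite{K1}, and put $T(t)=\sigma(x(t))$. The second estimate in \eqref{ray} follows from a).

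We have $\|\sigma(f)\|\le\limsup_m\|\sigma_m(f)\|$ for $f\in\mathcal G$. For $t\le j\le m$, the tuple $T^m(t)$ is obtained from $T^m(j)$ by performing $\Pi^j(t)$ along $V_mv_{m-1}\cdots v_j$. So the paths $T^m_i(t)$, $m\geq j$, are equi-continuous on $[n,j]$. It follows that $T_i(t)$ is norm continuous, and therefore that $\cH$ is countably generated.

It remains to prove the first estimate in \eqref{ray}. Since the $R_j$ increase, we may assume that $t\in[j,j+1]$ and $j\ge n$. For $m>j$ we have
$$
R_j(T^m(t))\le4+R_j(T^m(j+1)).
$$
Indeed, for $m=j+1$ this holds with the constant $3$, because $\Sigma^j_s$ is an $R_j$-path. By b), the constant grows by at most $2^{-m}$ in the passage from $m$ to $m+1$. Since $R_j\le\frac12R_{j+1}$ and $T^m(m)=T^m$, downward induction on $j$ gives
\begin{equation}\label{tele}
R_j(T^m(t))\le8+2^{j-m}R_m(T^m).
\end{equation}
For polynomials $f,f'\in\mathcal G$, the elements $U_m^*\sigma_m(f)^*R_m(T^m)\sigma_m(f')U_m$ stay bounded as $m\to\infty$, by \eqref{expand} and \eqref{bounded}. So when \eqref{tele} is tested on vectors $\sum_k\sigma_m(f_k)U_me_k$, with $f_k$ polynomials and $e_k\in E$, the last term tends to $0$. The vectors $\sum_k\sigma(f_k)Ue_k$ are dense in $\cH$, so $R_j(T(t))\le8$. This proves \eqref{ray}.

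Now let $n$ vary, and denote the objects just constructed by $\cH^{(n)}$, $U^{(n)}$ and $T^{(n)}(t)$. On $\cH=\bigoplus_n\cH^{(n)}$ put
$$
S(t)=\bigoplus_nT^{(n)}\left(\max\{n,t-1\}\right),\qquad t\ge1.
$$
This path is norm continuous, since only finitely many summands move on a bounded interval. We have $R_j(S(t))\le8$ for $j\le t-1$. By \eqref{growth}, $R_j\ge2^{j-i}r_i^*r_i$ for $i\le j$, so $r_i(S(t))\to0$ for every $i$. Hence $a_i\mapsto S_i(\cdot)$ defines a $*$-homomorphism $\tilde A\to\as(\cL(\cH))$. Let $\pi'$ be a corresponding asymptotic homomorphism. For $t\in[n,n+1]$ put
$$
U_t=\sqrt{n+1-t}\;U^{(n)}+\sqrt{t-n}\;U^{(n+1)}.
$$
On this interval the summands $n$ and $n+1$ of $S(t)$ are at their initial points. So \eqref{ray} gives $\kappa(U_t^*S_i(t)U_t)\to a_i$, and hence $\kappa(U_t^*\pi'_t(a)U_t)\to a$ for all $a$. Conjugating $0\oplus\pi'_t|_A$ by the unitary
$$
\begin{pmatrix}0&U_t^*\\U_t&1-U_tU_t^*\end{pmatrix}\in\cL(E\oplus\cH)
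$$
gives an asymptotic dilation.
\end{proof}

\section{From asymptotic dilations to E-theory}

We can now state the main result.

\begin{thm}\label{main}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{enumerate}
\item[1)] Every extension of $A$ by a separable stable $C^*$-algebra is semi-invertible.
\item[2)] $CH:\Ext(A,B)\to\mathrm E(SA,B)$ is a bijection for every separable stable $C^*$-algebra $B$.
\item[3)] For every sequence of $C^*$-algebras $D_n$, the kernel of
$$
A\om\prod_nD_n\to\prod_n\left(A\om D_n\right)
$$
contains no non-zero projection.
\item[4)] $A$ has asymptotic dilations.
\end{enumerate}
\end{thm}

The implication 2) $\Rightarrow$ 1) holds because $\mathrm E(SA,B)$ is a group. Lemmas \ref{nec1} and \ref{nec2} and Theorem \ref{dilation} give 1) $\Rightarrow$ 4) $\Leftrightarrow$ 3). In the rest of this section we assume 4), and prove first 1) and then 2).

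For a surjection $\nu:B\to B_1$ of separable $C^*$-algebras we write $\bar\nu:M(B)\to M(B_1)$ and $\hat\nu:Q(B)\to Q(B_1)$ for the induced maps. They are surjective by the non-commutative Tietze theorem.

\subsection{All extensions are semi-invertible}
The following is a variant of the folding construction of \cite{MT3} and \cite{MT2}.

\begin{lem}\label{fold}
Let $\nu:B\to B_1$ be a surjection of separable $C^*$-algebras, $e\in M(B_1)$ a projection and $\varphi:A\to Q(B_1)$ a $*$-homomorphism. Let $\vartheta:A\to C_b([1,\infty),M(B))$ be a continuous map such that $q_B\circ\vartheta_t$ is an asymptotic homomorphism and $q_{B_1}(\bar\nu(\vartheta_t(a))e)\to\varphi(a)$ for all $a$. Then there is a $*$-homomorphism $\Theta:A\to Q(B)$ with $\hat\nu(\Theta(a))q_{B_1}(e)=\varphi(a)$. If $\vartheta$ is an asymptotic homomorphism, then $\Theta$ can be taken asymptotically split.
\end{lem}
\begin{proof}
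Choose $t_n\to\infty$ with $\vartheta_{t_{n+1}}(a)-\vartheta_{t_n}(a)\to0$ for all $a$, and abbreviate $\vartheta_{t_n}$ to $\vartheta^n$. Let $\dot\varphi:A\to M(B_1)$ lift $\varphi$. Let $F_n$ be increasing finite sets with dense union in $A$. By the \emph{defects} of $\vartheta^n$ we mean the elements which measure its failure to preserve sums, products and adjoints on $F_n$, and to preserve multiplication by the first $n$ scalars in $\mathbb Q[i]$.

There is an approximate unit $(u_n)$ in $B$ with $u_{n+1}u_n=u_n$ such that the following holds for $\Delta_n=(u_n-u_{n-1})^{1/2}$ and $a\in F_n$:
\begin{enumerate}
\item[u1)] $\Delta_n$ and $u_n^{1/2}$ commute within $2^{-n}$ with $\vartheta^i(a)$ for $i\le n+1$, and $\nu(\Delta_n)$ commutes within $2^{-n}$ with $e$ and $\dot\varphi(a)$,
\item[u2)] $\|\Delta_nk\|\le\|q_B(k)\|+2^{-n}$ for every defect $k$ of $\vartheta^n$,
\item[u3)] $\|\nu(\Delta_n)k\|\le\|q_{B_1}(k)\|+2^{-n}$ for $k=\bar\nu(\vartheta^n(a))e-\dot\varphi(a)$.
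\end{enumerate}
It is obtained by going far enough out in a quasi-central approximate unit. Put
$$
\Theta_m(a)=u_m^{1/2}\vartheta^m(a)u_m^{1/2}+\sum_{n>m}\Delta_n\vartheta^n(a)\Delta_n.
$$
These maps are equi-continuous and agree modulo $B$. By u1), $\Theta_{m+1}(a)-\Theta_m(a)\to0$.

The map $\Theta_m$ is the compression of $\diag(\vartheta^n)_{n\ge m}$ by the isometry $(u_m^{1/2},\Delta_{m+1},\dots)$, whose range projection is tridiagonal. By u1), the commutator of this projection with $\diag(\vartheta^n(a))$ is compact, and it tends to $0$ as $m\to\infty$. Moreover $\sum_n\Delta_nk_n\Delta_n\in B$ whenever $\|\Delta_nk_n\|\to0$, since $\Delta_i\Delta_j=0$ for $|i-j|\ge2$. Together with u2) this shows that $\Theta=q_B\circ\Theta_m$ is a $*$-homomorphism. Similarly u1) and u3) give $\bar\nu(\Theta_m(a))e-\dot\varphi(a)\in B_1$.

If $\vartheta$ is an asymptotic homomorphism, its defects at fixed elements of $A$ tend to $0$ in norm, and hence so do those of $\Theta_m$. Linear interpolation between the $\Theta_m$ is then an asymptotic splitting of $\Theta$.
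\end{proof}

\begin{lem}\label{lift}
Let $\nu:B\to B_1$ be a surjection of separable stable $C^*$-algebras, and let $\lambda:A\to Q(B_1)$ be an extension. There is an asymptotic homomorphism $\pi:A\to M_2(M(B))$ whose image in $M_2(Q(B_1))$ agrees asymptotically with $\diag(\lambda,\psi_t)$ for some maps $\psi_t$.
\end{lem}
\begin{proof}
Extend $\lambda$ unitally to $\tilde A$. Choose a separable unital subalgebra
$$
E\subseteq\left\{(m,a)\in M(B)\oplus\tilde A:\ q_{B_1}(\bar\nu(m))=\lambda(a)\right\}
$$
which maps onto $\tilde A$. Take an asymptotic dilation over $E$, and let it act on $(E\oplus H_E)\otimes_EB=B\oplus H_B\cong B\oplus B$. The image of $\pi^{11}_t$ in $Q(B_1)$ tends to $\lambda$. Since $\lambda$ is multiplicative, the images of the off-diagonal entries tend to $0$.
\end{proof}

Let $\varphi:A\to Q(B)$ be any extension. Apply Lemma \ref{lift} to $\varphi$ with $\nu=\id$. Then apply Lemma \ref{fold} to the resulting $\pi$, with $\nu=\id_{M_2(B)}$ and $e=\diag(1,0)$. We get an asymptotically split extension $\Theta$ with $\Theta(a)e=\diag(\varphi(a),0)$ in $M_2(Q(B))$. Taking adjoints shows that $\Theta$ is diagonal. So $\varphi$ is semi-invertible, which proves 1).

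\subsection{Half-exactness}
By 1), $F(B)=\Ext(A,B\otimes\mathbb K)$ equals $\Ext^{-1/2}(A,B\otimes\mathbb K)$. Hence, by \cite[Lemma 2.1 and Theorem 3.5]{MT2}, $F$ is a stable and homotopy invariant functor from separable $C^*$-algebras to abelian groups. A surjection $\nu$ of stable algebras acts by $[\varphi]\mapsto[\hat\nu\circ\varphi]$.

\begin{lem}\label{half}
$F$ is half-exact.
\end{lem}
\begin{proof}
Let $0\to J\to B\xrightarrow{\nu}B_1\to0$ be a short exact sequence which has been tensored with $\mathbb K$. Let $\varphi:A\to Q(B)$ satisfy $\hat\nu\varphi\oplus\lambda_1\cong\lambda_2$, where $\lambda_i$ is split by the asymptotic homomorphism $\mu^i$. We must show that $[\varphi]$ comes from $F(J)$.

Choose $t_n\to\infty$ with $\mu^1_{t_{n+1}}(a)-\mu^1_{t_n}(a)\to0$. These differences lie in $B_1$, as do the defects of the $\mu^1_{t_n}$. Therefore $\diag(\mu^1_{t_n})_n$ defines an extension $\lambda$ by $B_1\otimes\mathbb K\cong B_1$, and a shift shows that $\lambda_1\oplus\lambda\cong\lambda$. It follows that some unitary $w\in M_2(M(B_1))$ conjugates $\diag(\lambda_2,\lambda)$ to $\diag(\hat\nu\varphi,\lambda)$.

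Take $\pi$ from Lemma \ref{lift} for this $\lambda$, and let $\dot\varphi:A\to M(B)$ be a continuous lift of $\varphi$. Put
$$
\sigma_t=\diag(\dot\varphi,\pi_t),\qquad\tau_t=\Ad(w\oplus1)\circ\diag(\mu^2_t,\bar\nu\pi_t).
$$
Then $\tau:A\to M_3(M(B_1))$ is an asymptotic homomorphism, and $\bar\nu\sigma_t(a)-\tau_t(a)\to0$ modulo $M_3(B_1)$. Since the functor $\as$ is exact, the Bartle--Graves theorem gives a continuous $k:A\to C_b([1,\infty),M_3(B))$ with
\begin{equation}\label{corr}
\bar\nu\left(\sigma_t(a)-k_t(a)\right)-\tau_t(a)\to0.
\end{equation}

Let $Z=\{f\in C([0,2],M_3(B)):f(0)\in M_3(J)\}$. Let $W_s\in M_2(M(B))$, $s\in[1,2)$, be a strictly continuous path of isometries with $W_1=1$ and $W_sW_s^*\to0$ strictly as $s\to2$. Put $W_2=0$, and define $\vartheta_t(a)\in M(Z)$ by
$$
\vartheta_t(a)(s)=\begin{cases}\sigma_t(a)-(1-s)k_t(a),&s\in[0,1],\\ \diag\left(\dot\varphi(a),W_s\pi_t(a)W_s^*\right),&s\in[1,2].\end{cases}
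$$
Up to terms which tend to $0$ in norm, the defects of $\vartheta_t$ lie in $C([0,2],M_3(B))$. By \eqref{corr}, their values at $s=0$ tend to $0$ modulo $M_3(J)$. So $q_Z\circ\vartheta_t$ is an asymptotic homomorphism. Apply Lemma \ref{fold} to the surjection $\ev_2:Z\to M_3(B)$, with $e=1$. We get an extension $\Theta$ by $Z$ with ${\ev_2}_*[\Theta]=[\diag(\varphi,0,0)]$. Since $\ev_2$ is homotopic to $\ev_0$, which factors through $M_3(J)$, the class $[\varphi]$ comes from $F(J)$.
\end{proof}

\subsection{$CH$ is bijective}
We use the following facts about E-theory, for which see \cite{H}, \cite{CH} and \cite[Section 25]{Bl}. Every stable, homotopy invariant, half-exact functor on separable $C^*$-algebras factors through the category $\mathrm E$. Every morphism in $\mathrm E$ is a composition of $*$-homomorphisms and inverses of such. The inclusion of an ideal in the mapping cone of the quotient map is invertible in $\mathrm E$. Finally, $CH$ takes the class $c\in F(SA)$ of
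$$
0\to SA\to C_0((0,1],A)\to A\to0
$$
to an invertible element of $\mathrm E(SA,SA)$. Here an extension by a non-stable $B$ is placed in a corner of $Q(B\otimes\mathbb K)$.

By Lemma \ref{half}, $F$ is a functor on $\mathrm E$. We need two naturality statements for a $*$-homomorphism $h:B\to B'$. The first is that $CH\circ h_*=h_*\circ CH$. The second is that $h_*[\varphi]=[\varphi']$ when $h$ is the restriction of a morphism $\tilde h:E\to E'$, over $\id_A$, between the extensions $\varphi$ and $\varphi'$. Both are immediate from the definitions when $h$ is surjective. In general let
$$
Z_h=\left\{(b,f)\in B\oplus C([0,1],B'):\ f(0)=h(b)\right\}.
$$
The projection $\mathrm{pr}:Z_h\to B$ and $\ev_1:Z_h\to B'$ are surjective, $\mathrm{pr}$ is a homotopy equivalence, and $\ev_1$ is homotopic to $h\circ\mathrm{pr}$. This gives the first statement. For the second, consider the pairs $(e,f)\in E\oplus C([0,1],E')$ with $f(0)=\tilde h(e)$ and $f$ constant modulo $B'$. They form an extension of $A$ by $Z_h$, which $\mathrm{pr}$ and $\ev_1$ carry to $\varphi$ and $\varphi'$.

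By the first statement $CH$ is natural on $\mathrm E$. So $CH(\xi_*c)=\xi\circ CH(c)$ for $\xi\in\mathrm E(SA,B)$, and the composition
$$
\mathrm E(SA,B)\xrightarrow{\ \xi\mapsto\xi_*c\ }F(B)\xrightarrow{\ CH\ }\mathrm E(SA,B)
$$
is bijective. It remains to show that the first map is onto. Let $\varphi$ be the extension $0\to B\to E\xrightarrow{p}A\to0$. The map $\ev_1:Z_p\to A$ is an extension whose ideal is the mapping cone $C_p$. It receives a morphism from $\varphi$, given by constant paths. It also receives a morphism from the cone extension, given by $f\mapsto(0,f)$. On the ideals these are the canonical maps $j:B\to C_p$ and $i:SA\to C_p$. By the second statement $j_*[\varphi]=i_*c$. Since $j$ is invertible in $\mathrm E$, we get $[\varphi]=(j^{-1}i)_*c$. This proves 2), and the proof of Theorem \ref{main} is complete. \qed

\section{Permanence properties and examples}

Let $\mathcal S$ be the class of separable $C^*$-algebras described by Theorem \ref{main}. It contains the algebras with the lifting property, for which the kernel of \eqref{can} is zero. It contains all suspensions, whose tensor products have no non-zero projections at all. Since \eqref{can} is injective for minimal tensor products, it contains every $A$ for which the kernels of $A\om D\to A\otimes_{\min}D$ have no non-zero projections.

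Call a subalgebra $A_0\subseteq A$ \emph{max-injective} if $A_0\om D\to A\om D$ is injective for all $D$. Ideals, hereditary subalgebras and ranges of conditional expectations are examples.

\begin{cor}\label{perm}
Let $A$ be separable.
\begin{enumerate}
\item[a)] If $A\in\mathcal S$, then every max-injective subalgebra of $A$ is in $\mathcal S$.
\item[b)] If $J$ is an ideal in $A$, and $J$ and $A/J$ are in $\mathcal S$, then $A\in\mathcal S$.
\item[c)] If $A$ is the closure of an increasing union of max-injective subalgebras in $\mathcal S$, then $A\in\mathcal S$.
\item[d)] If $A\in\mathcal S$ and $C$ is separable and nuclear, then $A\otimes C\in\mathcal S$.
\end{enumerate}
In particular, for a countable group $G$, we have $C^*_r(G)\in\mathcal S$ if and only if $C^*_r(G_0)\in\mathcal S$ for all finitely generated subgroups $G_0$. The same holds for full group $C^*$-algebras.
\end{cor}
\begin{proof}
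Put $D=\prod_nD_n$ and let $\mathcal K(A)$ be the kernel of \eqref{can}. If $A_0$ is max-injective, then $\mathcal K(A_0)=\mathcal K(A)\cap(A_0\om D)$. This gives a). It also gives c), since $\mathcal K(A)$ is then the closure of an increasing union of algebras without non-zero projections. In b), a projection in $\mathcal K(A)$ maps to $0$ in $\mathcal K(A/J)$. By exactness of $\om$ it lies in $\mathcal K(J)$, so it is zero.

For d), let $C\to M_k\to C$ be completely positive contractions which approximate the identity. They induce completely positive contractions
$$
\prod_n(C\otimes D_n)\to\prod_nM_k(D_n)=M_k\otimes D\to C\otimes D,
$$
which are approximate left inverses of $C\otimes D\to\prod_n(C\otimes D_n)$. So this inclusion is max-injective. Hence $\mathcal K(A\otimes C)$ embeds in the kernel of \eqref{can} for $A$ and the sequence $C\otimes D_n$.
\end{proof}

On the other side of the border lie the algebras with suitable Kazhdan projections. The next statement follows the pattern of \cite{MT4}. Its last case uses central extensions as in the work of Ioana, Spaas and Wiersma, \cite{ISW}.

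\begin{cor}
If a countable group $G$ has an infinite residually finite subgroup with property {\rm (T)}, then $C^*_r(G)\notin\mathcal S$. There is also a countable group $G$ with $C^*(G)\notin\mathcal S$.
\end{cor}
\begin{proof}
Let $\Gamma$ have property (T), and let $u$ be a homomorphism from $\Gamma$ to the unitary group of a unital algebra $A\subseteq B(H)$ with a tracial state $\tau$. Suppose that $\sigma_n:\Gamma\to U(d_n)$ are representations disjoint from $u$ whose normalized characters converge to $\tau\circ u$. Let $p\in A\om\prod_nM_{d_n}$ be the image of the Kazhdan projection under $g\mapsto u_g\otimes(\overline{\sigma_n(g)})_n$. Disjointness means that $p$ lies in the kernel of \eqref{can}.

The von Neumann algebra generated by $\Gamma$ in a tracial ultraproduct of the $M_{d_n}$ is isomorphic to $\pi_\tau(u(\Gamma))''$. The conditional expectation onto it gives a unital completely positive map $\Phi:\prod_nM_{d_n}\to\pi_\tau(A)''$ with $\Phi((\sigma_n(g))_n)=\pi_\tau(u_g)$. The state $a\otimes d\mapsto\tau(\pi_\tau(a)\Phi(d^{\,\mathrm t}))$, where $d^{\,\mathrm t}$ is the transpose, restricts to the trivial character of $\Gamma$. So $p\ne0$, and $A\notin\mathcal S$.

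For the first assertion let $\Gamma$ be the given subgroup, and use the regular representations of a separating chain of its finite quotients. For the second let $\Gamma\subseteq SL_5(\mathbb Z)$ consist of the block upper triangular matrices with diagonal blocks $1,g,1$, where $g\in SL_3(\mathbb Z)$. This is a perfect central extension, by $\mathbb Z$, of the property (T) group $G=(\mathbb Z^3\oplus\mathbb Z^3)\rtimes SL_3(\mathbb Z)$. Hence it has property (T), \cite[Theorem 1.7.11]{BHV}. Reduction modulo $n\geq2$ gives finite dimensional representations $\sigma_n$ in which the generator of $\mathbb Z$ acts as $e^{2\pi i/n}$. They are disjoint from every representation of $G$. A subsequence of their normalized characters converges to a trace on $C^*(G)$.
\end{proof}

\section{Conclusion}

Theorem \ref{main} and Pisier's theorem show that the two classification theories for extensions are governed by the same ideals, namely the kernels of \eqref{can}. All extensions of $A$ are invertible, and are classified modulo split extensions by $KK$-theory, exactly when these ideals vanish. All extensions of $A$ are semi-invertible, and are classified modulo asymptotically split extensions by E-theory, exactly when these ideals contain no non-zero projection. In the latter case homotopic extensions become unitarily equivalent after adding asymptotically split ones, and by \cite[Theorem 6.1]{MT2} the restriction map $[[TA,SA;B]]\to[[SA,B]]$ considered at the end of that paper is an isomorphism.

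The theorem concerns all ideals $B$ at once. When $A\notin\mathcal S$, the proofs of Lemmas \ref{nec1} and \ref{nec2} show that the extension of $A$ by $I\otimes\mathbb K$ coming from $\cF$ is not semi-invertible. They do not decide whether there is such an extension by a prescribed ideal, for instance by $\mathbb K$.

\end{document}
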